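\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A fractional eigenvalue count in Garland's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a pure $d$-dimensional simplicial complex $X$ in which every $(d-1)$-face lies in at least $D\ge1$ facets. Given $0\le\ell<k<d$, put $\theta=(\ell+1)(d-k)/(k+1)$, and let $\Lambda$ be the multiset of eigenvalues of the $(k-\ell-1)$-dimensional weighted Laplacians of the links of all $\ell$-faces. Extending theorems of Garland and of Hino and Kanazawa, Lew proved that $\dim\tilde H_k(X;\R)$ is at most the number of $\mu\in\Lambda$ with $\mu\le\theta$. We prove that, for every $t>\theta$,
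\[
\dim\tilde H_k(X;\R)\le\sum_{\mu\in\Lambda,\ \mu<t}\min\left\{1,\ \frac{t-\mu}{\binom{k+1}{\ell+1}(t-\theta)}\cdot\frac{(\ell+1)(d-k)}{(\ell+1)(d-k)+D\mu}\right\}.
\]
Letting $t$ decrease to $\theta$ recovers Lew's bound, while for fixed $t$ an eigenvalue bounded away from zero contributes only $O(1/D)$. If the vertex links have any fixed positive spectral gap, the contribution drops to $O(D^{-\ell-1})$, and this exponent is optimal. We also strengthen Lew's lower bound for every eigenvalue of the Laplacian of $X$. The proofs rest on the fact that an eigenvector of a link, extended by zero, is nearly orthogonal to the eigenvectors of $X$ with substantially smaller eigenvalues.
\end{abstract}

\section{Introduction}

All complexes in this paper are finite and contain the empty face. The multiset of eigenvalues of a square matrix $M$ is written $\Spec(M)$. Sums over a multiset, and the size of a multiset, take multiplicities into account.

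Consider a simplicial complex $X$ with linearly ordered vertices, and write $X(k)$ for its set of $k$-dimensional faces. If $\tau\in X(k)$ and $\sigma=\tau\setminus\{u\}$ with $u\in\tau$, put $(\tau:\sigma)=(-1)^{|\{v\in\tau:\,v<u\}|}$. The \emph{boundary matrix} $\partial_k\in\R^{X(k-1)\times X(k)}$ has the entry $(\tau:\sigma)$ in each such position $(\sigma,\tau)$, and zeros elsewhere. We write $\beta_k(X)=\dim\tilde H_k(X;\R)$ for the reduced Betti numbers.

Suppose that $X$ is \emph{pure of dimension $d$}, meaning that all its facets (maximal faces) have dimension $d$. Let $w(\sigma)$ count the facets containing $\sigma$, and let $W_k$ be the diagonal matrix with entries $w(\sigma)$, $\sigma\in X(k)$. The \emph{weighted total Laplacian} in dimension $k$ is
\[
\tilde L_k(X)=W_k^{-1}\partial_{k+1}W_{k+1}\partial_{k+1}^{\top}+\partial_k^{\top}W_{k-1}^{-1}\partial_kW_k,
\]
with the first term omitted when $k=d$. Its eigenvalues $\lambda_1\le\dots\le\lambda_{|X(k)|}$ are non-negative, and exactly $\beta_k(X)$ of them are zero \cite{Eck}.

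The \emph{link} of a face $\eta$ is the complex $\lk(X,\eta)=\{\sigma\setminus\eta:\eta\subset\sigma\in X\}$. Fix $0\le\ell<k\le d$, and put
\[
N=\binom{k+1}{\ell+1},\qquad \theta(x)=\frac{(k-\ell)x+(\ell+1)(d-k)}{k+1},\qquad\theta=\theta(0).
\]
The \emph{local eigenvalues} are the elements $\mu_1\le\dots\le\mu_{N|X(k)|}$ of the multiset
\[
\Lambda=\Spec\Bigg(\bigoplus_{\eta\in X(\ell)}\tilde L_{k-\ell-1}(\lk(X,\eta))\Bigg).
\]
Garland \cite{Gar} bounded $\lambda_1$ from below in terms of $\mu_1$. Lew extended this bound to the entire spectrum.

\begin{theorem}[Lew {\cite[Theorem 1.3]{Lew}}]\label{thm:lew}
For every $1\le i\le|X(k)|$,
\[
(k-\ell)\lambda_i\ge(k+1)\mu_i-(\ell+1)(d-k).
\]
\end{theorem}

\begin{corollary}[Lew {\cite[Corollary 1.4]{Lew}}]\label{cor:lew}
We have $\beta_k(X)\le|\{\mu\in\Lambda:\mu\le\theta\}|$.
\end{corollary}

Hino and Kanazawa \cite[Theorem 2.5]{HK} had obtained such a bound for $\ell=k-1$. Garland's vanishing theorem is the case in which the right hand side is zero.

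Corollary \ref{cor:lew} allows one homology class for each small local eigenvalue. We show that a local eigenvalue usually accounts for only a small fraction of a class. Call $X$ \emph{$D$-thick}, where $D\ge1$, if each $(d-1)$-face lies in at least $D$ facets. Every pure complex is $1$-thick. For $x,\mu\ge0$, put
\[
q(x,\mu)=\begin{cases}
1&\text{if }\mu\le x,\\[1mm]
\dfrac{(\ell+1)\big((d-k)\mu+x\big)}{(\ell+1)\big((d-k)\mu+x\big)+D(\mu-x)^2}&\text{if }\mu>x.
\end{cases}
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $X$ is pure of dimension $d$ and $D$-thick, and that $0\le\ell<k\le d$. For all $x\ge0$ and $t>\theta(x)$,
\[
|\{i:\lambda_i\le x\}|\le\sum_{\mu\in\Lambda,\ \mu<t}\min\left\{1,\ \frac{t-\mu}{N(t-\theta(x))}\cdot q(x,\mu)\right\}.
\]
\end{theorem}

Replacing every summand by $1$ and letting $t$ decrease to $\theta(x)$ gives a statement equivalent to Theorem \ref{thm:lew}. Keeping the summands strengthens both of the earlier results.

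\begin{corollary}\label{cor:eig}
In the setting of Theorem \ref{thm:main}, let $1\le i\le|X(k)|$, and let $m$ be a positive integer with $m\cdot q(\lambda_i,\mu_i)\le N$ and $i+m-1\le N|X(k)|$. Then
\[
(k-\ell)\lambda_i\ge(k+1)\cdot\frac{\mu_i+\mu_{i+1}+\dots+\mu_{i+m-1}}{m}-(\ell+1)(d-k).
\]
\end{corollary}

Theorem \ref{thm:lew} is the case $m=1$. The choice $m=N$ is always admissible. When $\lambda_i<\mu_i$, the first condition permits $m$ of order $D(\mu_i-\lambda_i)^2/\mu_i$.

\begin{corollary}\label{cor:betti}
In the setting of Theorem \ref{thm:main}, assume that $k<d$. For every $t>\theta$,
\[
\beta_k(X)\le\sum_{\mu\in\Lambda,\ \mu<t}\min\left\{1,\ \frac{t-\mu}{N(t-\theta)}\cdot\frac{(\ell+1)(d-k)}{(\ell+1)(d-k)+D\mu}\right\}.
\]
\end{corollary}

If the links of smaller faces have a spectral gap, however far below Garland's threshold, then a factor of $D$ is gained in each dimension.

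\begin{theorem}\label{thm:gap}
For every $d$ and $\eps>0$ there is a constant $C$ with the following property. Suppose that $X$ is pure of dimension $d$ and $D$-thick, that $0\le j\le\ell<k<d$, and that all eigenvalues of $\tilde L_{k-j-1}(\lk(X,\alpha))$ are at least $\eps$ for every $\alpha\in X(j)$. Then
\begin{equation}\label{eq:gap1}
\beta_k(X)\le\frac{C}{D^{\ell-j+1}}\cdot|\{\mu\in\Lambda:\mu<\theta+\eps\}|
\end{equation}
and
\begin{equation}\label{eq:gap2}
\beta_k(X)\le\frac{C}{D^{k-j+1}}\cdot|X(k)|.
\end{equation}
\end{theorem}

Under these hypotheses, $\tilde H_k(X;\R)$ therefore vanishes as soon as fewer than $D^{\ell-j+1}/C$ local eigenvalues lie below $\theta+\eps$.

We prove three sharpness results, all with $d=k+1$. First, for $\ell=k-1$ there are complexes for which Corollary \ref{cor:betti}, rounded down, gives the exact Betti number, while Corollary \ref{cor:lew} is off by an arbitrarily large factor. Second, for small $\eps$ the exponent of $D$ is optimal in \eqref{eq:gap2} for all $j$, and in \eqref{eq:gap1} for $j=0$ and all $\ell$. In the latter examples $\beta_k(X)=1$ and \eqref{eq:gap1} gives $O(1)$, whereas Corollary \ref{cor:lew} gives $\Theta(D^{\ell+1})$. Third, in general no such gain is possible if the local eigenvalues above $\theta$ are ignored.

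The role played in \cite{Lew} by interlacing is taken here by the following fractional counting principle.

\begin{lemma}\label{lem:abstract}
Suppose that $u_1,\dots,u_m\in\R^n$ satisfy $\sum_iu_iu_i^\top=NI$ for some $N>0$, and let $M=\frac1N\sum_i\mu_iu_iu_i^\top$ with $\mu_i\in\R$. Let $\Pi$ be the orthogonal projection onto a subspace $E$, and let $\theta\in\R$ be such that $\ip{f}{Mf}\le\theta\|f\|^2$ for all $f\in E$. Then, for every $t>\theta$,
\[
\dim E\le\sum_{i:\,\mu_i<t}\min\left\{1,\ \frac{t-\mu_i}{N(t-\theta)}\,\|\Pi u_i\|^2\right\}.
\]
\end{lemma}

We apply the lemma to the eigenvectors of the links, extended by zero. The main new step is to show that for these vectors $\|\Pi u_i\|$ is small.

\begin{remark}
Abu-Fraiha and Meshulam \cite{AM} showed that if the links are only assumed to have vanishing homology in the relevant dimension, then $\beta_k(X)$ can be a constant fraction of $|X(k)|$. They asked for sharp bounds when the links have a positive gap that does not exceed Garland's threshold. Inequality \eqref{eq:gap2} determines the order of magnitude in terms of the thickness, for a small fixed gap. We do not determine the optimal constant. For $k=d$ and $x=0$, Theorem \ref{thm:main} reduces to the inequality $N\beta_d(X)\le\sum_{\eta\in X(\ell)}\beta_{d-\ell-1}(\lk(X,\eta))$, which is proved in \cite{AM} over every field.

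Our localization identity (Proposition \ref{prop:garland}) is Garland's, in the form given by Lew. Bounding the dimension of a space of harmonic forms by a trace and a pointwise estimate is a familiar idea in Riemannian geometry; see Li \cite{Li}, and Hansmann, Rose and Stollmann \cite{HRS} for a version based on the Birman--Schwinger principle. Lemma \ref{lem:abstract} combines this idea with the dimension count of \cite{HK,Lew}. Averages of link eigenvalues of a different kind, taken over the vertices of a single face, appear in the vanishing criteria of \.Zuk \cite{Zuk} and Oppenheim \cite{Opp}.
\end{remark}

Section \ref{sec:prel} collects the facts we need about matrices and Laplacians, and Section \ref{sec:abstract} proves Lemma \ref{lem:abstract}. In Section \ref{sec:main} we establish our bounds for arbitrary weight functions, and then specialize them to obtain the results stated above. The sharpness examples are in Section \ref{sec:examples}.

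\section{Preliminaries}\label{sec:prel}

\subsection{Eigenvalues and spectral projections}

Inner products and norms are the standard Euclidean ones. For a real symmetric matrix $A$, let $\Pi_x(A)$ be the orthogonal projection onto the span of its eigenvectors with eigenvalue at most $x$. Every real matrix $B$ satisfies
\begin{equation}\label{eq:intertwine}
\Pi_x(BB^\top)B=B\,\Pi_x(B^\top B),
\end{equation}
because $p(BB^\top)B=Bp(B^\top B)$ for all polynomials $p$. The next lemma is Cantelli's inequality for a spectral measure.

\begin{lemma}\label{lem:cantelli}
Let $A$ be symmetric, and let $u$ be a unit vector with $\ip{u}{Au}=\mu$ and $\|Au-\mu u\|^2\le\Gamma$. For every $x<\mu$,
\[
\|\Pi_x(A)u\|^2\le\frac{\Gamma}{\Gamma+(\mu-x)^2}.
\]
\end{lemma}

\begin{proof}
Put $a=\mu-x$ and $b=\Gamma/a$. On the range of $\Pi_x(A)$, the eigenvalues of $(\mu+b)I-A$ are at least $a+b$. As $Au-\mu u$ is orthogonal to $u$,
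\[
(a+b)^2\|\Pi_x(A)u\|^2\le\|(\mu+b)u-Au\|^2\le b^2+\Gamma=b(a+b).
\]
Finally, $b/(a+b)=\Gamma/(\Gamma+a^2)$.
\end{proof}

\begin{lemma}[Ostrowski; see {\cite[Theorem 4.5.9]{HJ}}]\label{lem:ostrowski}
Let $A$ be positive semi-definite, with $i$-th smallest eigenvalue $\nu_i$, and let $Q$ be a diagonal matrix with diagonal entries in $[a,b]$, where $a>0$. Then the $i$-th smallest eigenvalue of $Q^{1/2}AQ^{1/2}$ lies in $[a\nu_i,b\nu_i]$.
\end{lemma}

\subsection{Weighted Laplacians and links}

Now let $X$ be any complex, let $w:X\to\R_{>0}$ be any weight function, and let $W_j$ be the corresponding diagonal matrices. Define
\[
B_j=W_{j+1}^{1/2}\partial_{j+1}^\top W_j^{-1/2}:\R^{X(j)}\to\R^{X(j+1)}.
\]
The non-zero entries of this matrix are $(B_j)_{\tau,\sigma}=(\tau:\sigma)\sqrt{w(\tau)/w(\sigma)}$ for $\sigma\subset\tau$, and $B_jB_{j-1}=0$. If $X(j+1)$ is empty, $B_j$ is the zero map. Fix $0\le k\le\dim X$, and put
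\[
\cL^+=B_k^\top B_k,\qquad\cL^-=B_{k-1}B_{k-1}^\top,\qquad\cL=\cL_k(X;w)=\cL^++\cL^-.
\]
The matrices $\cL^\pm$ are positive semi-definite, and $\cL^+\cL^-=\cL^-\cL^+=0$. For the weights used in the introduction, $\cL=W_k^{1/2}\tilde L_k(X)W_k^{-1/2}$.

\begin{lemma}[Eckmann \cite{Eck}]\label{lem:eckmann}
The space $\ker\cL=\ker B_k\cap\ker B_{k-1}^\top$ has dimension $\beta_k(X)$.
\end{lemma}

For $\eta\in X$, let $C_\eta^j\subset\R^{X(j)}$ consist of the vectors supported on faces that contain $\eta$. We write $P_\eta$ for the orthogonal projection onto $C^j_\eta$, in any dimension $j$. Observe that $B_jC_\eta^j\subset C_\eta^{j+1}$. For $|\eta|\le k$, define operators on $\R^{X(k)}$ by
\[
\cL_\eta^+=P_\eta B_k^\top B_kP_\eta,\qquad\cL_\eta^-=B_{k-1}P_\eta B_{k-1}^\top,\qquad\cL_\eta=\cL_\eta^++\cL_\eta^-.
\]
They are positive semi-definite, their ranges lie in $C_\eta^k$, and $\cL_\eta^+\cL_\eta^-=\cL_\eta^-\cL_\eta^+=0$. Let $S(\eta)$ be the spectrum of the restriction of $\cL_\eta$ to $C_\eta^k$. It is empty if no $k$-face contains $\eta$. We give $\lk(X,\eta)$ the weights $w_\eta(\sigma)=w(\sigma\cup\eta)$.

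\begin{lemma}[See {\cite[Section 4]{Lew}}]\label{lem:link}
If $|\eta|\le k$ and $\eta$ lies in a $k$-face, then $S(\eta)=\Spec(\cL_{k-|\eta|}(\lk(X,\eta);w_\eta))$.
\end{lemma}

\begin{proof}
For $\sigma\supset\eta$, put $s(\sigma)=(-1)^{|\{(a,b)\in(\sigma\setminus\eta)\times\eta:\,b<a\}|}$. If $\tau=\sigma\cup\{u\}$ with $u\notin\sigma$, then $s(\tau)s(\sigma)=(-1)^{|\{b\in\eta:\,b<u\}|}$, and hence $(\tau:\sigma)=s(\tau)s(\sigma)(\tau\setminus\eta:\sigma\setminus\eta)$. Thus the isometries given on standard basis vectors by $e_\sigma\mapsto s(\sigma)e_{\sigma\setminus\eta}$ carry the maps $B_j:C_\eta^j\to C_\eta^{j+1}$ to the corresponding maps of the link. They do the same for the adjoint maps $P_\eta B_j^\top$.
\end{proof}

\section{A fractional local to global principle}\label{sec:abstract}

The proof handles the long vectors by passing to their orthogonal complement, and the short ones by taking a trace.

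\begin{proof}[Proof of Lemma \ref{lem:abstract}]
Let $J=\{i:\mu_i<t\}$. For $i\in J$, put
\[
v_i=\sqrt{\frac{t-\mu_i}{N(t-\theta)}}\;\Pi u_i.
\]
Every $f\in E$ satisfies
\[
N(t-\theta)\|f\|^2\le N\ip{f}{(tI-M)f}=\sum_{i=1}^m(t-\mu_i)\ip{f}{u_i}^2.
\]
Discarding the terms with $i\notin J$, which are non-positive, we get $\|f\|^2\le\sum_{i\in J}\ip{f}{v_i}^2$.

Let $J_1=\{i\in J:\|v_i\|>1\}$, and let $E'$ consist of the vectors in $E$ that are orthogonal to all $v_i$ with $i\in J_1$. Summing the last inequality over an orthonormal basis of $E'$ and using Bessel's inequality gives $\dim E'\le\sum_{i\in J\setminus J_1}\|v_i\|^2$. Therefore
\[
\dim E\le|J_1|+\dim E'\le\sum_{i\in J}\min\{1,\|v_i\|^2\}.\qedhere
\]
\end{proof}

\section{Garland's method via fractional counting}\label{sec:main}

Throughout this section, $X$ is a complex with a weight function $w:X\to\R_{>0}$, we have $0\le\ell<k\le\dim X$, and $N=\binom{k+1}{\ell+1}$. Let $R$ be the diagonal part of $\cL^+$, so that $R_{\sigma,\sigma}=\sum_{\tau\in X(k+1),\,\tau\supset\sigma}w(\tau)/w(\sigma)$. Let $\Delta$ be its largest entry, and put
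\[
\theta_w(x)=\frac{(k-\ell)x+(\ell+1)\Delta}{k+1}.
\]
Thickness is replaced by a local parameter. For $\eta\in X$ and $j\ge\dim\eta$, let
\[
\rho_j(\eta)=\max_{\tau\in X(j+1),\ \tau\supset\eta}\ \sum_{v\in\eta}\frac{w(\tau)}{w(\tau\setminus\{v\})},
\]
where an empty maximum is $0$. For $\eta\in X(\ell)$, put $q_\eta(x,\mu)=1$ if $\mu\le x$, and otherwise
\[
q_\eta(x,\mu)=\frac{\Gamma}{\Gamma+(\mu-x)^2},\qquad\text{where }\Gamma=\max\{\rho_k(\eta)\mu,\ \rho_{k-1}(\eta)x\}.
\]

\begin{theorem}\label{thm:general}
For all $x\ge0$ and $t>\theta_w(x)$,
\[
|\{\lambda\in\Spec(\cL):\lambda\le x\}|\le\sum_{\eta\in X(\ell)}\ \sum_{\mu\in S(\eta),\ \mu<t}\min\left\{1,\ \frac{t-\mu}{N(t-\theta_w(x))}\cdot q_\eta(x,\mu)\right\}.
\]
\end{theorem}

For the second result, fix $\rho>0$ such that $w(\tau)\le\rho\,w(\sigma)$ whenever $\sigma\in X(k)$ and $\sigma\subset\tau\in X(k+1)$. For $0\le i<k$, let $\gamma_i$ be the least element of $\bigcup_{\alpha\in X(i)}S(\alpha)$. Define
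\[
\phi_a(\mu)=\frac{a^2\rho}{a^2\rho+\mu}\quad(a\ge1),\qquad\kappa_0=1,\qquad\kappa_a=\kappa_{a-1}\,\phi_a(\gamma_{a-1})\quad(1\le a\le k).
\]

\begin{theorem}\label{thm:general2}
For every $t>\theta_w(0)$,
\[
\beta_k(X)\le\sum_{\eta\in X(\ell)}\ \sum_{\mu\in S(\eta),\ \mu<t}\min\left\{1,\ \frac{t-\mu}{N(t-\theta_w(0))}\cdot\kappa_\ell\,\phi_{\ell+1}(\mu)\right\}.
\]
In addition, $\beta_k(X)\le\kappa_k\sum_{\sigma\in X(k)}\phi_{k+1}(R_{\sigma,\sigma})$.
\end{theorem}

These theorems follow from three propositions. The first is known, and the other two supply the bounds on $\|\Pi u_i\|$ that Lemma \ref{lem:abstract} calls for.

\begin{proposition}[Garland \cite{Gar}; Lew {\cite[Propositions 4.3 and 4.4]{Lew}}]\label{prop:garland}
On $\R^{X(k)}$ we have
\[
\sum_{\eta\in X(\ell)}P_\eta=NI\qquad\text{and}\qquad\frac1N\sum_{\eta\in X(\ell)}\cL_\eta=\frac{(k-\ell)\cL+(\ell+1)R}{k+1}.
\]
\end{proposition}

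\begin{proposition}\label{prop:overlap}
Let $\eta\in X(\ell)$, and let $u\in C_\eta^k$ be a unit vector with $\cL_\eta^+u=\mu u$ or $\cL_\eta^-u=\mu u$. Then $\|\Pi_x(\cL)u\|^2\le q_\eta(x,\mu)$ for all $x\ge0$.
\end{proposition}

\begin{proposition}\label{prop:harmonic}
Let $f\in\ker\cL$ be a unit vector, and let $\alpha$ be a face with $a$ vertices, where $1\le a\le k+1$. Then
\[
\|B_kP_\alpha f\|^2+a^2\rho\,\|P_\alpha f\|^2\le a^2\rho\,\kappa_{a-1}.
\]
\end{proposition}

We derive the two theorems before proving the propositions.

\begin{proof}[Proof of Theorem \ref{thm:general}]
For each $\eta\in X(\ell)$, choose an orthonormal basis $\mathcal U_\eta$ of $C_\eta^k$ consisting of common eigenvectors of $\cL_\eta^+$ and $\cL_\eta^-$. For $u\in\mathcal U_\eta$, write $\cL_\eta u=\mu_uu$. Since $\cL_\eta^+\cL_\eta^-=0$, one of these two operators annihilates $u$, and the other maps it to $\mu_uu$. Proposition \ref{prop:overlap} therefore gives $\|\Pi_x(\cL)u\|^2\le q_\eta(x,\mu_u)$.

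We have $\sum_{u\in\mathcal U_\eta}uu^\top=P_\eta$ and $\sum_{u\in\mathcal U_\eta}\mu_uuu^\top=\cL_\eta$. By Proposition \ref{prop:garland}, the list of all the basis vectors satisfies the hypothesis of Lemma \ref{lem:abstract}, with
\[
M=\frac{(k-\ell)\cL+(\ell+1)R}{k+1}.
\]
Every $f$ in the range $E$ of $\Pi_x(\cL)$ satisfies $\ip{f}{Mf}\le\theta_w(x)\|f\|^2$. Applying the lemma to $E$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general2}]
Keep the bases $\mathcal U_\eta$, and let $\Pi=\Pi_0(\cL)$. We may assume that $\ker\cL\ne0$. Let $f\in\ker\cL$ be a unit vector. Since $B_{k-1}^\top f=0$,
\begin{equation}\label{eq:harm}
\ip{f}{\cL_\alpha f}=\|B_kP_\alpha f\|^2\qquad\text{whenever }|\alpha|\le k.
\end{equation}
For $\eta\in X(\ell)$, $u\in\mathcal U_\eta$ and $a=\ell+1$, Proposition \ref{prop:harmonic} now yields
\[
(\mu_u+a^2\rho)\ip{f}{u}^2\le\ip{f}{\cL_\eta f}+a^2\rho\|P_\eta f\|^2\le a^2\rho\,\kappa_\ell.
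\]
Maximizing over $f$ gives $\|\Pi u\|^2\le\kappa_\ell\,\phi_{\ell+1}(\mu_u)$. The first bound follows from Lemmas \ref{lem:abstract} and \ref{lem:eckmann}, as in the previous proof.

For $\sigma\in X(k)$ we have $\|B_kP_\sigma f\|^2=R_{\sigma,\sigma}f(\sigma)^2$. Proposition \ref{prop:harmonic} with $\alpha=\sigma$ thus gives $\|\Pi e_\sigma\|^2\le\kappa_k\,\phi_{k+1}(R_{\sigma,\sigma})$. The second bound follows because $\beta_k(X)=\tr\Pi=\sum_\sigma\|\Pi e_\sigma\|^2$.
\end{proof}

Propositions \ref{prop:overlap} and \ref{prop:harmonic} both depend on the next lemma. It controls the part of a boundary that falls outside the faces containing $\eta$.

\begin{lemma}\label{lem:leak}
Let $\eta\in X$, $j\ge\dim\eta$ and $h\in C_\eta^{j+1}$. The vector $(I-P_\eta)B_j^\top h$ is supported on faces $\sigma$ with $|\eta\setminus\sigma|=1$, and
\[
\|(I-P_\eta)B_j^\top h\|^2\le\rho_j(\eta)\|h\|^2.
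\]
\end{lemma}

\begin{proof}
Let $\sigma\in X(j)$ with $\eta\not\subset\sigma$. If a $(j+1)$-face $\tau$ contains both $\sigma$ and $\eta$, then $\tau=\sigma\cup\eta$ and $\sigma=\tau\setminus\{v\}$ for some $v\in\eta$. So at most one face $\tau$ contributes to $(B_j^\top h)(\sigma)$. Consequently,
\[
\|(I-P_\eta)B_j^\top h\|^2=\sum_{\tau\in X(j+1),\ \tau\supset\eta}h(\tau)^2\sum_{v\in\eta}\frac{w(\tau)}{w(\tau\setminus\{v\})}\le\rho_j(\eta)\|h\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:garland}]
A $j$-face contains $\binom{j+1}{\ell+1}$ faces of dimension $\ell$, so $\sum_\eta P_\eta=\binom{j+1}{\ell+1}I$ on $\R^{X(j)}$. The case $j=k$ is the first identity, and the case $j=k-1$ gives $\sum_\eta\cL_\eta^-=\binom{k}{\ell+1}\cL^-$.

The $(\sigma,\sigma')$ entry of $\sum_\eta\cL_\eta^+$ is $\binom{|\sigma\cap\sigma'|}{\ell+1}\cL^+_{\sigma,\sigma'}$, and an off-diagonal entry of $\cL^+$ vanishes unless $|\sigma\cap\sigma'|=k$. Hence $\sum_\eta\cL_\eta^+=\binom{k}{\ell+1}(\cL^+-R)+NR$. Adding the two sums and substituting $\binom{k}{\ell+1}=N\frac{k-\ell}{k+1}$ gives the second identity.
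\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:overlap}]
We may assume that $\mu>x$. The matrices $\cL^+$ and $\cL^-$ commute and are positive semi-definite, so the range of $\Pi_x(\cL)$ lies in the ranges of both $\Pi_x(\cL^+)$ and $\Pi_x(\cL^-)$. It is therefore enough to bound $\|\Pi_x(\cL^+)u\|^2$ or $\|\Pi_x(\cL^-)u\|^2$.

Suppose first that $\cL_\eta^+u=\mu u$. The vector $h=B_ku$ lies in $C_\eta^{k+1}$, and it satisfies $P_\eta B_k^\top h=\mu u$ and $\|h\|^2=\ip{u}{\cL^+u}=\mu$. By Lemma \ref{lem:leak},
\[
\|\cL^+u-\mu u\|^2=\|(I-P_\eta)B_k^\top h\|^2\le\rho_k(\eta)\mu.
\]
Lemma \ref{lem:cantelli} now gives $\|\Pi_x(\cL^+)u\|^2\le q_\eta(x,\mu)$.

Suppose next that $\cL_\eta^-u=\mu u$. Write $B=B_{k-1}$, $A=B^\top B$ and $r=\rho_{k-1}(\eta)$, and put $g=\mu^{-1/2}P_\eta B^\top u$. Then $\|g\|=1$ and $Bg=\mu^{1/2}u$, so $\ip{g}{Ag}=\mu$. By Lemma \ref{lem:leak},
\[
\|Ag-\mu g\|^2=\mu\,\|(I-P_\eta)B^\top u\|^2\le r\mu.
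\]
Using \eqref{eq:intertwine}, and then Lemma \ref{lem:cantelli}, we obtain
\[
\|\Pi_x(\cL^-)u\|^2=\frac1\mu\|B\,\Pi_x(A)g\|^2\le\frac x\mu\|\Pi_x(A)g\|^2\le\frac{rx}{r\mu+(\mu-x)^2}\le\frac{rx}{rx+(\mu-x)^2}.
\]
The last expression is at most $q_\eta(x,\mu)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:harmonic}]
We use induction on $a$, and prove at the same time that $\|P_\alpha f\|^2\le\kappa_a$ when $|\alpha|=a\le k$. The latter statement is trivial for $a=0$.

Let $a\ge1$, and put $h=B_kP_\alpha f\in C_\alpha^{k+1}$. Since $B_kf=0$, we also have $h=-B_k(I-P_\alpha)f$. Hence
\[
\|h\|^2=-\ip{f}{(I-P_\alpha)B_k^\top h}.
\]
By the induction hypothesis,
\[
\sum_{\sigma\in X(k):\ |\alpha\setminus\sigma|=1}f(\sigma)^2=\sum_{v\in\alpha}\left(\|P_{\alpha\setminus\{v\}}f\|^2-\|P_\alpha f\|^2\right)\le a\left(\kappa_{a-1}-\|P_\alpha f\|^2\right).
\]
As $\rho_k(\alpha)\le a\rho$, Lemma \ref{lem:leak} and the Cauchy--Schwarz inequality give
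\[
\|h\|^2\le a^2\rho\left(\kappa_{a-1}-\|P_\alpha f\|^2\right),
\]
which is the required inequality. If $a\le k$, then $\|h\|^2\ge\gamma_{a-1}\|P_\alpha f\|^2$ by \eqref{eq:harm}. It follows that $\|P_\alpha f\|^2\le\kappa_{a-1}\phi_a(\gamma_{a-1})=\kappa_a$, which completes the induction.
\end{proof}

\subsection{Particular weight functions}

\subsubsection{Constant weights}

For $w\equiv1$, the multisets $S(\eta)$ are the spectra of the unweighted Laplacians of the links, and $\Delta$ is the largest number of $(k+1)$-faces containing a $k$-face. Both $\rho_k(\eta)$ and $\rho_{k-1}(\eta)$ are at most $\ell+1$. In particular, Theorem \ref{thm:general} with $x=0$ shows that, for every complex $X$ and every $t>\frac{\ell+1}{k+1}\Delta$,
\[
\beta_k(X)\le\sum_{\eta\in X(\ell)}\ \sum_{\mu\in S(\eta),\ \mu<t}\min\left\{1,\ \frac{t-\mu}{N\big(t-\frac{\ell+1}{k+1}\Delta\big)}\cdot\frac{\ell+1}{\ell+1+\mu}\right\}.
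\]

\subsubsection{Pure complexes weighted by facets}

Let $X$ be pure of dimension $d$ and $D$-thick, and let $w(\sigma)$ count the facets containing $\sigma$. Then $w_\eta$ counts facets of the link, so Lemma \ref{lem:link} gives $S(\eta)=\Spec(\tilde L_{k-|\eta|}(\lk(X,\eta)))$. A facet containing $\sigma\in X(k)$ has exactly $d-k$ faces of dimension $k+1$ that contain $\sigma$. Thus $R=(d-k)I$ and $\theta_w(x)=\theta(x)$.

\begin{lemma}\label{lem:thick}
If $\sigma\in X(j)$ and $\tau=\sigma\cup\{v\}\in X(j+1)$, then $w(\tau)/w(\sigma)\le(d-j)/D$.
\end{lemma}

\begin{proof}
There are at least $Dw(\tau)$ pairs of facets $(F,F')$ with $\tau\subset F$ and $F\setminus\{v\}\subset F'$. In each of them $\sigma\subset F'$. If $v\in F'$, then $F=F'$. Otherwise, $F$ is obtained from $F'$ by exchanging one of the $d-j$ vertices of $F'\setminus\sigma$ for $v$. As $d-j\ge1$, there are at most $(d-j)w(\sigma)$ pairs.
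\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:betti}]
For $\eta\in X(\ell)$, Lemma \ref{lem:thick} gives $\rho_k(\eta)\le(\ell+1)(d-k)/D$ and $\rho_{k-1}(\eta)\le(\ell+1)(d-k+1)/D$. So, for $\mu>x$,
\[
\max\{\rho_k(\eta)\mu,\ \rho_{k-1}(\eta)x\}\le\frac{(\ell+1)((d-k)\mu+x)}{D}.
\]
Hence $q_\eta(x,\mu)\le q(x,\mu)$, and Theorem \ref{thm:main} follows from Theorem \ref{thm:general}. Corollary \ref{cor:betti} is the case $x=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eig}]
Put $x=\lambda_i$ and $t=\mu_{i+m-1}$, and let $\bar\mu$ be the average of $\mu_i,\dots,\mu_{i+m-1}$. We must show that $\bar\mu\le\theta(x)$. This is clear if $t\le\theta(x)$, so assume that $t>\theta(x)$.

The function $q(x,\mu)$ is non-increasing in $\mu$, so $q(x,\mu_h)\le N/m$ for all $h\ge i$. We apply Theorem \ref{thm:main}, bounding the terms belonging to $\mu_1,\dots,\mu_{i-1}$ by $1$, and get
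\[
i\le i-1+\sum_{h=i}^{i+m-1}\frac{t-\mu_h}{m(t-\theta(x))}=i-1+\frac{t-\bar\mu}{t-\theta(x)}.
\]
This rearranges to $\bar\mu\le\theta(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We first show that the spectral gap passes to the links of larger faces. Let $j\le i<k$ and $\eta\in X(i)$, and choose a $j$-face $\alpha\subset\eta$. For a unit vector $u\in C_\eta^k\subset C_\alpha^k$, Lemma \ref{lem:leak} gives
\[
\eps\le\ip{u}{\cL_\alpha u}\le\|B_ku\|^2+\|B_{k-1}^\top u\|^2\le\ip{u}{\cL_\eta u}+\rho_{k-1}(\eta).
\]
By Lemma \ref{lem:thick}, $\rho_{k-1}(\eta)\le d^2/D$. Therefore $\gamma_i\ge\eps-d^2/D$.

Lemma \ref{lem:thick} allows us to take $\rho=(d-k)/D$. Put $\delta=2d^3/(\eps D)$. We claim that
\[
\phi_a(\mu)\le\delta\qquad\text{whenever }j<a\le k\text{ and }\mu\ge\gamma_{a-1}.
\]
If $D\ge2d^2/\eps$, this holds because $\mu\ge\eps/2$ and $a^2\rho\le d^3/D$. Otherwise it holds because $\delta>1$.

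It follows that $\kappa_\ell\,\phi_{\ell+1}(\mu)\le\delta^{\ell-j+1}$ for all $\mu\in\Lambda$, and that $\kappa_k\le\delta^{k-j}$. For $t=\theta+\eps$ and $\mu\ge0$ we have $(t-\mu)/(t-\theta)\le1+d/\eps$. Also, $\phi_{k+1}(d-k)\le d^2/D$. The two bounds of Theorem \ref{thm:general2} now give \eqref{eq:gap1} and \eqref{eq:gap2}.
\end{proof}

\section{Sharpness of the bounds}\label{sec:examples}

Let $U_1,\dots,U_r$ be disjoint subsets of a finite set $U$, and let $1\le a_h\le|U_h|$ be integers with sum $p+2$, where $p\ge0$. Let $\mathcal F$ be the family of $(p+2)$-subsets of $U$ having exactly $a_h$ elements in $U_h$ for each $h$. The complex of \emph{type $(a_1,\dots,a_r)$} on $U$, with \emph{parts} $U_h$, consists of all subsets of $U$ of size at most $p+2$ that are not in $\mathcal F$. The members of $\mathcal F$ containing a given $p$-face all arise by adding a vertex from the same part. Hence each $p$-face lies in at least
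\begin{equation}\label{eq:degree}
|U|-p-1-\max_h|U_h|
\end{equation}
faces of dimension $p+1$. The next lemma uses the standard description of Laplacian spectra of complements and joins; compare \cite{DR}.

\begin{lemma}\label{lem:type}
Let $Y$ be the complex just defined, and suppose that each $p$-face lies in at least $D\ge1$ faces of dimension $p+1$. Put $s=|U|-\sum_h|U_h|$ and $b=\prod_h\binom{|U_h|-1}{a_h-1}$.
\begin{enumerate}
\item[(a)] If $s=0$, then $\beta_p(Y)=b$.
\item[(b)] If $2D\ge|U|$, then $\Spec(\tilde L_p(Y))$ consists of $b$ numbers in $[s/|U|,s/D]$, and of further numbers that are all at least $(s+\min_h|U_h|)/|U|$.
\item[(c)] If $2D\ge|U|$ and $\mathcal F$ is replaced by the empty family, then all eigenvalues of $\tilde L_p(Y)$ are at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary matrices of the full simplex on $U$ satisfy $\partial_{p+1}\partial_{p+1}^\top+\partial_p^\top\partial_p=|U|I$. Let $\partial_{\mathcal F}$ and $\partial_Y$ consist of the columns of $\partial_{p+1}$ indexed by $\mathcal F$ and by $Y(p+1)$, respectively. The space $\ker\partial_p$ contains the ranges of both matrices, and on it $\partial_Y\partial_Y^\top=|U|I-\partial_{\mathcal F}\partial_{\mathcal F}^\top$.

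Order the vertices part by part. Then $\partial_{\mathcal F}^\top\partial_{\mathcal F}=\sum_hI\otimes\dots\otimes K_h\otimes\dots\otimes I$, where $K_h$ is the matrix $\partial_{a_h-1}^\top\partial_{a_h-1}$ of the full simplex on $U_h$. The only non-zero eigenvalue of $K_h$ is $|U_h|$, with multiplicity $\binom{|U_h|-1}{a_h-1}$. So, on $\ker\partial_p$, the matrix $\partial_Y\partial_Y^\top$ has the eigenvalue $s$ with multiplicity $b$, and its other eigenvalues are at least $s+\min_h|U_h|$. Lemma \ref{lem:eckmann} with constant weights now gives (a).

For the facet weights, $\Spec(\tilde L_p(Y))$ has two parts. One is the spectrum of $\cL^+=W_p^{-1/2}\partial_Y\partial_Y^\top W_p^{-1/2}$ with $\operatorname{rank}\partial_p$ zeros removed. Since $D\le w\le|U|$ on $Y(p)$, Lemma \ref{lem:ostrowski} shows that this part is as described in (b).

The other part is the non-zero spectrum of $\cL^-$. Since $w\le|U|^2/2$ on $Y(p-1)$, we have $\cL^-\succeq2|U|^{-2}W_p^{1/2}\partial_p^\top\partial_pW_p^{1/2}$, and the two sides have the same rank. The non-zero eigenvalues of $\partial_p^\top\partial_p$ equal $|U|$, so by Lemma \ref{lem:ostrowski} those of $\cL^-$ are at least $2D/|U|\ge1$. This proves (b). The same argument with $\partial_{\mathcal F}=0$ proves (c).
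\end{proof}

We also need two facts about a graph $G$ without isolated vertices and its random walk matrix $T$. The spectrum of $\tilde L_0(G)$ is obtained from that of $I-T$ by changing one zero into $2$. Moreover,
\[
\sum_{\nu\in\Spec(T)}\nu^2=\tr T^2=\sum_{(u,v)}\frac1{\deg(u)\deg(v)},
\]
where $(u,v)$ ranges over the ordered pairs of adjacent vertices. All asymptotic notation below refers to $n\to\infty$, with the other parameters fixed.

\begin{proposition}\label{prop:exact}
Fix $m\ge k\ge1$, and let $\ell=k-1$. Let $X$ be the complex of type $(k,1,1)$ on $V_1\cup V_2\cup V_3$, where $|V_1|=m$ and $|V_2|=|V_3|=n$, with $n$ large. Then $\beta_k(X)=\binom{m-1}{k-1}$. The bound of Corollary \ref{cor:lew} equals $\binom mk$, while that of Corollary \ref{cor:betti}, with $D=n+m-k-1$ and $t=1-n^{-1/3}$, equals $\binom{m-1}{k-1}+o(1)$.
\end{proposition}

\begin{proof}
The Betti number is given by Lemma \ref{lem:type}(a), and $X$ is $D$-thick by \eqref{eq:degree}. Here $d=N=k+1$ and $\theta=k/(k+1)$. The link of a face $\eta\in X(k-1)$ is a graph with all degrees at least $D$.

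If $\eta\not\subset V_1$, then every non-edge of this graph meets $V_1$, so $\tr T^2=1+O(1/n)$. If $\eta\subset V_1$, then the non-edges are exactly the pairs between $V_2$ and $V_3$, so $\tr T^2=2+O(1/n)$. In the second case, $\mathbf 1_{V_2}-\mathbf 1_{V_3}$ is an eigenvector of $T$ with eigenvalue $(n-1)/D=1-(m-k)/D$.

It follows that $\Lambda$ consists of $\binom mk$ copies of $(m-k)/D$, together with numbers that are at least $1-O(n^{-1/2})$. Thus Corollary \ref{cor:lew} gives $\binom mk$, and Corollary \ref{cor:betti} gives
\[
\binom mk\cdot(1+o(1))\cdot\frac{k}{k+(m-k)}=\binom{m-1}{k-1}+o(1).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:order}
Fix $0\le j<k$, and put $r=k-j+2$ and $\eps=1/(2(k+2)^2)$. Let $X$ be the complex of type $(j+1,1,\dots,1)$ on $V_1\cup\dots\cup V_r$, where all parts have size $n$, with $n$ large. Then $X$ satisfies the hypotheses of Theorem \ref{thm:gap} with $d=k+1$ and $D=(r-1)n-k-1$, and
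\[
\beta_k(X)=\binom{n-1}{j}=\Theta\left(\frac{|X(k)|}{D^{k-j+1}}\right).
\]
If $j=0$, then $\beta_k(X)=1$, and for every $0\le\ell<k$,
\[
|\{\mu\in\Lambda:\mu\le\theta\}|=|\{\mu\in\Lambda:\mu<\theta+\eps\}|=\binom{k+2}{\ell+1}n^{\ell+1}=\Theta(D^{\ell+1}).
\]
\end{proposition}

\begin{proof}
The thickness and the Betti number come from \eqref{eq:degree} and Lemma \ref{lem:type}(a), and $|X(k)|=\binom{rn}{k+1}$. Since $r\ge3$, we have $2D\ge rn$ for large $n$.

Write $(a_1,\dots,a_r)$ for the type of $X$, and let $\eta$ be a face with $1\le|\eta|\le k$. Its link is $D$-thick. If $|\eta\cap V_h|>a_h$ for some $h$, then Lemma \ref{lem:type}(c) applies to the link, and $\min S(\eta)\ge1$. Otherwise Lemma \ref{lem:type}(b) applies. The parts of the link are the sets $V_h\setminus\eta$ with $|\eta\cap V_h|<a_h$, and
\[
s=\sum_{h:\ |\eta\cap V_h|=a_h}(n-a_h).
\]
When $|\eta|=j+1$ this sum is non-empty, since $\eta$ either lies in $V_1$ or meets another part. Hence $\min S(\eta)\ge(n-k)/(rn)\ge\eps$.

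Now let $j=0$, so that $D=(k+1)(n-1)$, and let $\eta\in X(\ell)$. As $\theta+\eps<1$, only the $\binom{k+2}{\ell+1}n^{\ell+1}$ faces whose vertices lie in distinct parts contribute to the two counts. For each of them, $b=1$ and $s=(\ell+1)(n-1)$. So one element of $S(\eta)$ is at most $s/D=\theta$, and the others are at least $\frac{\ell+2}{k+2}-o(1)>\theta+\eps$.
\end{proof}

Our last example explains the parameter $t$. For $d=2$, $k=1$ and $\ell=0$, we have $\theta=1/2$. The example rules out every bound $\beta_1(X)\le\sum_{\mu\in\Lambda,\,\mu\le1/2}\omega_D(\mu)$ in which $\omega_D$ tends to $0$ uniformly on $[1/4,1/2]$ as $D\to\infty$.

\begin{proposition}\label{prop:threshold}
For every large even $n$, there is an $n$-thick pure $2$-dimensional complex $X$ with $\beta_1(X)\ge1$ such that exactly six local eigenvalues are at most $1/2$, and all six exceed $1/4$.
\end{proposition}

\begin{proof}
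Start with the complex of type $(1,1,1)$ on $V_1\cup V_2\cup V_3$, with parts of size $n$. Color half of each part red and the other half blue. Add vertices $z_1,z_2,z_3$. For all $i\ne h$, add the following triangles and their faces:
\begin{itemize}
\item $\{z_i,v,v'\}$, for distinct $v,v'\in V_h$;
\item $\{z_i,u,v\}$, for $u\in V_i$ and $v\in V_h$ of the same color.
\end{itemize}
The resulting complex $X$ is $n$-thick. Collapsing each set $V_i\cup\{z_i\}$ to one vertex of $V_i$ retracts $X$ onto the boundary of a triangle, so $\beta_1(X)\ge1$.

Consider the random walk matrix $T$ of the link of $z_1$. The degrees in this link are $n$ on $V_1$ and $3n/2-1$ on $V_2\cup V_3$. On functions that sum to zero on each of the six color classes, the eigenvalues of $T$ are $0$ and $-1/(3n/2-1)$. The functions that are constant on each class split into those that are even, and those that are odd, under exchanging the colors. On these two spaces, $T$ is represented by matrices converging to
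\[
\begin{pmatrix}0&1/2&1/2\\1/3&2/3&0\\1/3&0&2/3\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&1/2&1/2\\1/3&0&0\\1/3&0&0\end{pmatrix}.
\]
Their eigenvalues are $1,2/3,-1/3$ and $0,\pm1/\sqrt3$. By symmetry, each $z_i$ contributes exactly two local eigenvalues that are at most $1/2$, and these tend to $1/3$ and $1-1/\sqrt3$.

Now let $T$ be the random walk matrix of the link of a vertex $u\in V_1$. In this link, the sets $Z_2=V_2\cup\{z_2\}$ and $Z_3=V_3\cup\{z_3\}$ have no edges between them, and they are exchanged by an involutive automorphism fixing all other vertices. On functions that are odd under this automorphism, $T$ acts as its principal submatrix indexed by $Z_2$, which is irreducible.

Each vertex of $V_2$ has exactly half of its neighbors in $Z_2$, while $z_2$ has only $n/2$ of its $3n/2-1$ neighbors there. The Perron eigenvalue of the submatrix is therefore strictly less than $1/2$. It is at least $(n-1)/(2n)$, the least row sum of the submatrix indexed by $V_2$.

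The degrees in the link are $3n+O(1)$ on $V_1\setminus\{u\}$, they are $2n+O(1)$ on $V_2\cup V_3$, and they are at least $n$ on the vertices $z_i$. Hence
\[
\tr T^2=\frac19+2\cdot\frac14+4\cdot\frac16+o(1)=1+\frac14+\frac1{36}+o(1).
\]
Apart from $1$ and the Perron eigenvalue just found, all eigenvalues of $T$ are thus at most $1/6+o(1)$. So every local eigenvalue at $u$ exceeds $1/2$. The same holds for the vertices of $V_2$ and $V_3$ by symmetry.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A.~Abu-Fraiha and R.~Meshulam. Betti numbers of complexes with highly connected links. arXiv:1703.05562, 2017.

\bibitem{DR} A.~M. Duval and V.~Reiner. Shifted simplicial complexes are Laplacian integral. \emph{Trans. Amer. Math. Soc.}, 354:4313--4344, 2002.

\bibitem{Eck} B.~Eckmann. Harmonische Funktionen und Randwertaufgaben in einem Komplex. \emph{Comment. Math. Helv.}, 17:240--255, 1945.

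\bibitem{Gar} H.~Garland. $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups. \emph{Ann. of Math. (2)}, 97:375--423, 1973.

\bibitem{HRS} M.~Hansmann, C.~Rose, and P.~Stollmann. Bounds on the first Betti number -- an approach via Schatten norm estimates on semigroup differences. arXiv:1810.12205, 2018.

\bibitem{HK} M.~Hino and S.~Kanazawa. Asymptotic behavior of lifetime sums for random simplicial complex processes. \emph{J. Math. Soc. Japan}, 71:765--804, 2019.

\bibitem{HJ} R.~A. Horn and C.~R. Johnson. \emph{Matrix Analysis}. Cambridge University Press, second edition, 2013.

\bibitem{Lew} A.~Lew. An eigenvalue interlacing approach to Garland's method. arXiv:2508.17279, 2025.

\bibitem{Li} P.~Li. On the Sobolev constant and the $p$-spectrum of a compact Riemannian manifold. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 13:451--468, 1980.

\bibitem{Opp} I.~Oppenheim. Property (T) for groups acting on simplicial complexes through taking an ``average'' of Laplacian eigenvalues. \emph{Groups Geom. Dyn.}, 9, 2015.

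\bibitem{Zuk} A.~\.Zuk. La propri\'et\'e (T) de Kazhdan pour les groupes agissant sur les poly\`edres. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 323:453--458, 1996.

\end{thebibliography}

\end{document}
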